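\documentclass[prl,floatfix,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\def\av#1{\langle#1\rangle}
\def\Op{\mathop{\rm Op}\nolimits}

\title{Diffraction Limit on the All-Optical Production of Quantum Degeneracy and Molecular BEC of $^6$Li}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to a numerical constant, the largest $^6$Li gas that a red-detuned optical trap can hold at a given laser power, depth and peak density. An upper limit for all beam shapes follows from a sharp inequality for Maxwell fields. A partially coherent paraxial beam, whose intensity is exactly uniform in a three-dimensional region, reaches a fixed fraction of this limit. It exceeds the standard Gaussian trap by a factor of order $\eta^{3/2}$ when the ratio $\eta$ of trap depth to thermal energy is large. The same holds for the unitary superfluid and the molecular Bose-Einstein condensate (mBEC), with the chemical potential in place of the thermal energy. The work is theoretical.
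\end{abstract}
\maketitle

Fermi gases near a Feshbach resonance give access to the whole crossover from Bardeen-Cooper-Schrieffer pairing to the Bose-Einstein condensation of molecules~\cite{Giorgini}. For $^6$Li the simplest route to this regime is all-optical: atoms pass from a magneto-optical trap (MOT) into a far-detuned laser beam and are evaporated there~\cite{OHara,Jochim}. Deng \textit{et al.}~\cite{Deng} reached the superfluid transition in this way with $2\times10^5$ atoms and produced an mBEC, starting from a MOT of $5\times10^9$ atoms and a crossed trap of 158~W. Other experiments have used narrow-line or gray-molasses cooling and larger traps to obtain $3\times10^6$ degenerate atoms~\cite{Duarte} and condensates of $(3$--$5)\times10^5$ molecules~\cite{Burchianti,Gross}. Dynamic shaping~\cite{Roy} and tilting~\cite{Jiao} of the trap have accelerated the evaporation.

These advances concern particular beams. Limits valid for all light fields are known for the intensity at a focus~\cite{Bassett,Shim} and for the stiffness of a trap~\cite{Zlabek,Ayllon}, but to our knowledge not for its volume, which sets the atom number. In this work, we show that the largest atom number at depth $U_0$ and peak density $n_0$ satisfies
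\begin{equation}
C_0\,n_0V_*\le N_{\max}\le\pi\,n_0V_*,\qquad V_*=\frac{Q^2}{\lambda U_0^2}.
\label{main}
\end{equation}
Here $\lambda$ is the wavelength, and $Q$ is the laser power multiplied by the light shift per unit intensity. The constant $C_0>0$ is independent of the power, the temperature and the interaction. Both sides hold in paraxial optics. The upper limit also holds for exact Maxwell fields of numerical aperture up to $1/\sqrt2$, and with $2\pi$ in place of $\pi$ for arbitrary fields. A Gaussian beam misses the optimal scaling by a factor $\eta^{3/2}$, where $\eta=U_0/k_BT$.

The trap is formed by attractive light of one wavelength in free space. Its potential is $-U({\bf r})$, with $U\ge0$ and $U_0=\max U$. We include only the scalar light shift and assume that gravity is compensated. A coherent field is a superposition of plane waves,
\begin{equation}
{\bf E}({\bf r})=\int_{S^2}{\bf e}(\omega)\,e^{ik\omega\cdot{\bf r}}\,d\omega,\qquad \omega\cdot{\bf e}(\omega)=0,
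\end{equation}
where $k=2\pi/\lambda$ and the units are such that $U=|{\bf E}|^2$. The outgoing far field has amplitude $\lambda|{\bf e}|/r$, so $Q=\lambda^2\int|{\bf e}|^2d\omega$. Multimode and time-averaged traps are sums $U=\sum_jU_j$ of such intensities, with $Q=\sum_jQ_j$. Recycled light counts once for each pass.

\textit{Limit on the trapping light}. Suppose that the directions of each coherent component lie in a cone of half-angle $45^\circ$, which may differ between components. Then
\begin{equation}
\int U^2\,d^3r\le\frac{\pi Q^2}{\lambda},
\label{light}
\end{equation}
and the constant is sharp. For paraxial beams, Eq.~(\ref{light}) is the sharp Strichartz inequality of Refs.~\cite{Foschi07,HZ}, with equality for Gaussians. Our proof for Maxwell fields uses the pair-convolution method of Foschi~\cite{Foschi07,Foschi15}. The new step is to show that polarization compensates the curvature of the sphere of directions.

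By Minkowski's inequality, $\|U\|_2\le\sum_j\|U_j\|_2$, so it suffices to treat one coherent field. Since $U^2=|{\bf E}\otimes{\bf E}|^2$, Plancherel's theorem gives $\int U^2d^3r=\lambda^3\int|M({\bf K})|^2d^3K$, where
\begin{equation}
M({\bf K})=\iint\delta({\bf K}-\omega_1-\omega_2)\,{\bf e}_1\otimes{\bf e}_2\,d\omega_1d\omega_2
\end{equation}
and ${\bf e}_i={\bf e}(\omega_i)$. Take ${\bf K}$ along $\hat z$. The contributing pairs are $\omega_{1,2}=c\,\hat z\pm s(\cos\phi,\sin\phi,0)$, with $c=K/2$ and $s^2=1-c^2$. The cone condition means that $c\ge1/\sqrt2$. The delta function has total weight $2\pi/K$, so $M=(2\pi/K)S$ with $S=\av{{\bf e}_1\otimes{\bf e}_2}$, where the brackets denote the average over $\phi$. The tensor $S$ is symmetric, because $\phi\to\phi+\pi$ exchanges the two waves.

Let $P_i=1-\omega_i\omega_i^T$. Transversality and the Cauchy-Schwarz inequality give
\begin{align}
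|S|^2&=\av{(P_1SP_2)^*:{\bf e}_1\otimes{\bf e}_2}\nonumber\\
&\le\av{|P_1SP_2|^2}^{1/2}\av{|{\bf e}_1|^2|{\bf e}_2|^2}^{1/2}.
\label{cs}
\end{align}
For symmetric $S$,
\begin{equation}
\av{|P_1SP_2|^2}=|S|^2-2\av{|S\omega_1|^2}+\av{|\omega_1^TS\omega_2|^2}.
\label{form}
\end{equation}
This Hermitian form is invariant under rotations about $\hat z$ and therefore splits by angular momentum. With $u=(\hat x\pm i\hat y)/\sqrt2$, the tensors $uu$ and $(u\hat z+\hat zu)/\sqrt2$ have eigenvalues $(1+c^2)^2/4$ and $s^2/2$. On the remaining pair, $(\hat x\hat x+\hat y\hat y)/\sqrt2$ and $\hat z\hat z$, the matrix is
\begin{equation}
G=\begin{pmatrix}(1+c^4)/2&-s^2c^2/\sqrt2\\-s^2c^2/\sqrt2&s^4\end{pmatrix}.
\end{equation}
We claim that every eigenvalue is at most $c$. Put $b=c^2+c^3$. For $c\ge1/\sqrt2$ we have $1-c\le0.35\,b$ and $s^2\le1/2$, and hence
\begin{align}
2c-1-c^4&=(1-c)(b-1+c)\ge0.65\,(1-c)b,\nonumber\\
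c-s^4&\ge0.45,\nonumber\\
s^4c^4&=(1-c)b\,s^2c^2\le0.25\,(1-c)b.
\end{align}
Since $0.65\times0.45>0.25$, the matrix $c-G$ has nonnegative diagonal entries and determinant. In addition, $(1+c^2)^2/4\le(1+c^4)/2\le c$ and $s^2/2<c$. This proves the claim.

Equation~(\ref{cs}) now yields $|S|^2\le c\av{|{\bf e}_1|^2|{\bf e}_2|^2}$. Using $K=2c$,
\begin{align}
\int|M|^2d^3K&\le\pi\int\frac{2\pi}{K}\av{|{\bf e}_1|^2|{\bf e}_2|^2}\,d^3K\nonumber\\
&=\pi\Big(\int|{\bf e}|^2d\omega\Big)^2,
\end{align}
which is Eq.~(\ref{light}).

To see that the constant is sharp, give ${\bf e}$ a Gaussian angular profile of vanishing width. After rescaling, the field converges pointwise to a paraxial Gaussian beam with $w(z)^2=w^2(1+z^2/z_R^2)$ and $z_R=\pi w^2/\lambda$. For this beam $\int U^2d^3r=\int Q^2dz/[\pi w(z)^2]=\pi Q^2/\lambda$, and Fatou's lemma completes the argument.

Without the cone condition, we use Foschi's theorem $\|\int fe^{i\omega\cdot{\bf x}}d\omega\|_{L^4(\mathbb R^3)}\le2\pi\|f\|_{L^2(S^2)}$~\cite{Foschi15}. Applied to each Cartesian component and combined with Minkowski's inequality, it gives Eq.~(\ref{light}) with $2\pi$ in place of $\pi$. All the upper limits below then double.

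\textit{A flat-bottomed beam}. For any $Q$ and $U_0$, there is a partially coherent paraxial beam with $U\le U_0$ everywhere and $U=U_0$ exactly throughout an ellipsoid of volume $C_0V_*$. Mixing modes is a known way to flatten a transverse profile~\cite{Flattop}. Flatness in three dimensions is more demanding, and box traps are usually built from repulsive walls instead~\cite{Navon}.

We write the transverse position as $RX$ and the axial position as $z=hkR^2Z$. The number $h$ will be fixed once and for all. The paraxial equation becomes $ih\partial_Z\psi=-(h^2/2)\nabla_X^2\psi$. A partially coherent beam is a positive trace-class operator $\sum_j|\psi_j\rangle\langle\psi_j|$, whose diagonal is $U$. Its Weyl symbol, or Wigner function, is transported exactly along straight rays $X+Zv$~\cite{Bastiaans}.

Choose a smooth function $0<A(t)\le1$ with $A=1$ for $t\le1$ and $A=t^{-2}$ for $t\ge2$. With $\ell^2=1+|v|^2$, define
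\begin{equation}
a(X,v)=\ell^{-8}A(|X|^2/\ell^2).
\label{symbol}
\end{equation}
Steeper rays are thus launched from a wider aperture. We take the beam to be a positive multiple of the Weyl quantization $\Op_h(a)$, normalized so that
\begin{equation}
U(X,Z)=\frac{3U_0}{\pi}\int a(X-Zv,v)\,d^2v.
\end{equation}
Since $\int\ell^{-8}d^2v=\pi/3$, we have $U\le U_0$. If $|X|^2+Z^2\le1$, then $|X-Zv|\le|X|+|Z||v|\le\ell$ for every $v$. In that case $A=1$ throughout the integral, and $U=U_0$.

It remains to prove that Eq.~(\ref{symbol}) describes physical light, that is, $\Op_h(a)\ge0$. The symbol is comparable to the integrable order function $\mathfrak m=\ell^{-4}(\ell^2+|X|^2)^{-2}$, and each of its derivatives is bounded by a constant times $\mathfrak m$. In standard notation, $a\in S(\mathfrak m)$ and $a^{\pm1/2}\in S(\mathfrak m^{\pm1/2})$. We need two facts~\cite{Zworski}. First, for $f\in S(\mathfrak m_1)$ and $g\in S(\mathfrak m_2)$,
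\begin{equation}
\Op_h(f)\Op_h(g)=\Op_h(fg)+h\Op_h(r_h),
\end{equation}
with $r_h$ bounded in $S(\mathfrak m_1\mathfrak m_2)$. Second, symbols bounded in $S(1)$ give uniformly bounded operators on $L^2$. For $B=\Op_h(a^{-1/2})$, these imply
\begin{align}
B\Op_h(a)B&=1+O(h),\nonumber\\
B\Op_h(a^{1/2})&=1+O(h)
\end{align}
in operator norm. Fix $h$ so that both errors are at most $1/2$.

The first relation gives $\langle Bf,\Op_h(a)Bf\rangle\ge0$ for all Schwartz functions $f$. The second shows that the functions $Bf$ are dense, since they include the image of the Schwartz space under a bounded invertible operator. The bounded operator $\Op_h(a)$ is therefore positive. It is trace class because $a$ and all its derivatives are integrable~\cite{Dimassi}.

With $A_1=\int_0^\infty A\,dt$, integration over $X$ gives $Q=(3\pi/2)A_1R^2U_0$, which fixes $R$. The flat ellipsoid has volume
\begin{equation}
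\frac{4\pi}{3}hkR^4=C_0V_*,\qquad C_0=\frac{32h}{27A_1^2}.
\label{flat}
\end{equation}
The angular width of the beam is of order $1/(hkR)$, so it becomes increasingly paraxial as $Q/U_0$ grows.

\textit{Evaporative cooling to quantum degeneracy}. At the start of evaporation, the depth, temperature and peak density fix $\eta$, the peak phase-space density $\rho$ and the central collision rate. We compare traps at equal values of these quantities and at equal power. The gas has the Boltzmann profile $n=n_0e^{(U-U_0)/k_BT}$, and we count the atoms in the region $U\ge k_BT$ as trapped.

The function $e^y/y^2$ is convex. For $\eta\ge4$, its maximum on $[1,\eta]$ is at $y=\eta$. Taking $y=U/k_BT$ gives
\begin{equation}
n\le n_0\,(U/U_0)^2,
\label{point}
\end{equation}
and Eq.~(\ref{light}) gives the upper limit in Eq.~(\ref{main}). In the flat beam, $n=n_0$ throughout the ellipsoid, which gives the lower limit. No shaping or time averaging of the light can therefore improve on this beam by more than a constant factor.

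For a round Gaussian beam, $Q/U_0=\pi w^2/2$ and $z_R=2Q/(\lambda U_0)$. To leading order in $1/\eta$, the transverse integral of $n/n_0$ is $Q/(\eta U_0)$ and the axial integral is $z_R\sqrt{\pi/\eta}$. The effective volume $V=N/n_0$ is then
\begin{equation}
V_{\rm G}=2\sqrt\pi\,\eta^{-3/2}\,V_*.
\label{gauss}
\end{equation}
The gain of the flat beam over the Gaussian thus grows as $\eta^{3/2}$, and this exponent cannot be improved.

A cylindrical lens already provides part of the gain. Take a Gaussian beam with widths $w_{x,y}^2=w_0^2[1+(\zeta\mp1)^2]$, where $\zeta=z/z_0$ and $z_0=\pi w_0^2/\lambda$. On the axis, $U=U_0(1+\zeta^4/4)^{-1/2}$, with $U_0=Q/(\pi w_0^2)$ and hence $z_0=Q/(\lambda U_0)$. The quadratic term is absent, and to leading order
\begin{equation}
V_{\rm A}=\frac{Qz_0}{\eta U_0}\int e^{-\eta\zeta^4/8}d\zeta\simeq3.05\,\eta^{-5/4}\,V_*.
\label{astig}
\end{equation}

The crossed trap of Ref.~\cite{Deng} has $U_0=k_B\times4.8$~mK, $\omega_r=2\pi\times26.5$~kHz, $\omega_z=2\pi\times2.4$~kHz and $\lambda=1070$~nm. From $\omega_r^2=4U_0/(mw^2)$, with $m$ the atomic mass, we find $Q/U_0=1.5\times10^{-9}$~m$^2$ and $V_*=2.1\times10^{-12}$~m$^3$. We assume $\eta=10$. The crossing region then has volume $(2\pi k_BT/m)^{3/2}/(\omega_r^2\omega_z)=0.0096\,V_*$. By Eq.~(\ref{gauss}), the two arms add $4\sqrt\pi\,(\eta/2)^{-3/2}e^{-\eta/2}V_*=0.0043\,V_*$.

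Table~\ref{tab} compares the traps. With the same light, a single beam holds about 8 times as many atoms as the crossed trap, and the astigmatic beam about 12 times as many. The latter needs $w_0=22~\mu$m and foci at $\pm1.4$~mm.

\begin{table}[htb]
\caption{\label{tab}Effective volume $V/V_*$ at equal power, depth, temperature and peak density. The first three rows are leading-order values, with corrections of tens of percent at $\eta=10$. The last two rows hold for all $\eta\ge4$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Trap & General $\eta$ & $\eta=10$\\
\hline
Crossed trap of Ref.~\cite{Deng} & & 0.014\\
Round Gaussian beam & $3.54\,\eta^{-3/2}$ & 0.11\\
Astigmatic beam & $3.05\,\eta^{-5/4}$ & 0.17\\
Flat-bottomed beam & $\ge C_0$ & $\ge C_0$\\
Upper limit & $\pi$ & 3.14\\
\end{tabular}
\end{ruledtabular}
\end{table}

The larger initial number survives evaporation in the standard quasi-equilibrium model without background loss~\cite{Scalinglaw}. A classical gas with mean energy $Dk_BT$ per atom in a power-law trap has entropy per atom $k_B\sigma$, with $\sigma=D+1-\ln\rho$, and chemical potential $\mu=k_BT\ln\rho$. If each escaping atom removes energy $\eta'k_BT$, the first law reads $T\,d(Nk_B\sigma)=(\eta'k_BT-\mu)\,dN$. Therefore
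\begin{equation}
\rho\propto N^{-(\eta'-D-1)}.
\end{equation}
Here $D=3$ for harmonic traps, $11/4$ for the astigmatic beam and $3/2$ for a box. At equal $\eta'$, a flatter trap retains a larger fraction of its atoms on the way to degeneracy. This argument does not fix the duration of the ramp, which must allow the longer cloud to equilibrate.

\textit{Molecular BEC}. At zero temperature, the local density approximation gives~\cite{Giorgini}
\begin{equation}
n=n_0\Big[1-\frac{U_0-U}{\mu}\Big]_+^{\nu},
\end{equation}
where $\mu$ is the chemical potential per atom, measured from the trap bottom and excluding the molecular binding energy. The unitary superfluid has $\nu=3/2$. The mBEC has $\nu=1$ and peak molecular density $n_0=m\mu/(\pi\hbar^2a_{mol})$, where the dimer scattering length $a_{mol}$ is 0.6 times the atomic one~\cite{Petrov}.

Let $\mu\le U_0/2$. In a crossed trap of equal beams, this is the condition that the gas does not spill into the arms. With $y=1-U/U_0$,
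\begin{equation}
n/n_0\le[1-2y]_+^\nu\le[1-2y]_+\le(1-y)^2.
\end{equation}
Thus Eq.~(\ref{point}) holds again, and so do both sides of Eq.~(\ref{main}). In particular,
\begin{equation}
N_{mol}\le\frac{m\mu\,Q^2}{\hbar^2a_{mol}\,\lambda U_0^2}.
\end{equation}
The flat beam holds at least a fraction $C_0/\pi$ of this number, at uniform density.

For a Gaussian beam with $\mu\ll U_0$, integration of the harmonic profile gives $V=(16/15)(\mu/U_0)^{3/2}V_*$ for the mBEC and $V=(\pi/4)(\mu/U_0)^{3/2}V_*$ at unitarity. The flat beam therefore holds more of either superfluid by a factor of order $(U_0/\mu)^{3/2}$. Equivalently, it holds the same sample at the same depth with a power lower by a factor of order $(U_0/\mu)^{3/4}$.

Equation~(\ref{light}) also limits the transfer from the MOT, and here the constant is nearly attained. The semiclassical number of states bound by more than $\epsilon$, for two spin components, is
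\begin{equation}
{\cal N}=\frac{(2m)^{3/2}}{3\pi^2\hbar^3}\int(U-\epsilon)_+^{3/2}d^3r.
\end{equation}
The ratio $(U-\epsilon)^{3/2}/U^2$ is largest at $U=4\epsilon$, where it equals $3\sqrt3/(16\sqrt\epsilon)$. Hence
\begin{equation}
{\cal N}\le{\cal N}_*=\frac{\sqrt3}{16\pi}\frac{(2m)^{3/2}Q^2}{\hbar^3\lambda\sqrt\epsilon}.
\end{equation}
By Liouville's theorem, a conservative collisionless transfer cannot fill these states beyond the peak phase-space density of the MOT. For the MOT of Ref.~\cite{Deng} ($10^{12}$~cm$^{-3}$, $280~\mu$K), this density is $4\times10^{-5}$ per spin. With $\epsilon=k_B\times280~\mu$K, at most $5\times10^8$ atoms can be transferred in this way.

For a Gaussian beam, the region $U>x^2U_0$ has volume
\begin{equation}
{\cal V}(x)=\frac{\pi w^2z_R}{2}\int(1+\zeta^2)\Big[\ln\frac{1}{x^2(1+\zeta^2)}\Big]_+d\zeta,
\end{equation}
so that $-{\cal V}'(x)=(8V_*/3)\sqrt{1-x^2}\,(1+2x^2)/x^4$. With $\delta=\epsilon/U_0$, it follows that ${\cal N}/{\cal N}_*=128\sqrt\delta\,J/(9\sqrt3\,\pi)$, where
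\begin{align}
J&=\int_{\sqrt\delta}^1(x^2-\delta)^{3/2}\sqrt{1-x^2}\,\frac{1+2x^2}{x^4}\,dx\nonumber\\
&=\tfrac13\big[(13\delta-5){\sf E}+(3-5\delta-6\delta^2){\sf K}\big].
\end{align}
The second line follows from the substitution $x^2=1-(1-\delta)\sin^2\varphi$, and ${\sf K}$ and ${\sf E}$ are the complete elliptic integrals of parameter $1-\delta$. At $\delta=1/20$, ${\sf K}=2.908$ and ${\sf E}=1.060$, which gives ${\cal N}=0.65\,{\cal N}_*$. Among the fields covered by Eq.~(\ref{light}), beam shaping can thus add at most 54\% to the number of bound states of the best Gaussian. Its unbounded advantage appears when the peak density is the constraint.

In conclusion, we have found the optimal scaling of the atom number in a red-detuned trap, for the thermal gas, the unitary superfluid and the mBEC. The maximum grows as the square of the laser power. A beam with an exactly flat bottom attains it within a constant factor, while the Gaussian beam falls short by a factor of order $\eta^{3/2}$ or $(U_0/\mu)^{3/2}$. These results do not establish an experimental record. We have not computed $C_0$, so the advantage of the flat beam is proved only for sufficiently large $\eta$ or $U_0/\mu$. At $\eta=10$, the explicit astigmatic design gains about 1.5 over a single round beam and about 12 over the crossed trap of Ref.~\cite{Deng}, provided that loading reaches the same peak density. The best constant in Eq.~(\ref{main}), and the corresponding limit for repulsive traps, remain open.

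\end{document}
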